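\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[parfill]{parskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Chat}{\widehat{\mathbb C}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\g}{\gamma}
\newcommand{\ve}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}

\begin{document}

\title{Piecewise geodesic systems of arcs and curves\\ on Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study finite systems of disjoint arcs and closed curves on a compact Riemann surface in which every member is a hyperbolic geodesic in the complement of the others, the endpoints being regarded as punctures. We prove that each isotopy class contains exactly one such system that does not spiral at the endpoints. This was known for Jordan curves in the sphere, for chords in a disc, and for two disjoint arcs; here the complementary domains may be multiply connected. It follows that geodesic multichords exist and are unique in every compact bordered Riemann surface. We also treat the canonical configurations of Bonk and Eremenko, where the endpoints are not punctured, for three or more arcs: uniqueness persists, but existence fails. The proofs develop a subharmonic comparison argument of Bonk, Junnila, Rohde and Wang into a theory of harmonic maps to a tree-like space.
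\end{abstract}

\section{Introduction}

\subsection{Main results}

Let $X$ be a compact Riemann surface and $V\subset X$ a finite set, possibly empty, such that $\Sigma=X\sm V$ is hyperbolic. A \emph{system} is a tuple $\g=(\g_1,\dots,\g_n)$, $n\ge2$, of disjoint \emph{edges} in $\Sigma$, each of which is an essential simple closed curve or an essential simple open arc with both ends in $V$. The main example is an embedded graph with vertex set $V$. Let $D_k$ be the component of $\Sigma\sm\bigcup_{j\ne k}\g_j$ containing $\g_k$. The system is \emph{piecewise geodesic} if, for every $k$, the edge $\g_k$ is a geodesic for the hyperbolic metric of $D_k$.

Existence and uniqueness in a given isotopy class have been established in three situations. Peltola and Wang \cite{PW} treated disjoint chords in a disc, where the problem is equivalent to the theorem of Eremenko and Gabrielov \cite{EG} on rational functions with real critical points. Bonk and Eremenko \cite{BE} treated two disjoint arcs in the sphere by means of elliptic functions. Bonk, Junnila, Rohde and Wang \cite{BJRW} treated $C^1$ Jordan curves through $n$ points, a class introduced in \cite{MRW}. In each case the complement of all the other edges is simply connected, up to the endpoints. It is remarked in \cite{MRW} that the geodesic condition also makes sense in multiply connected regions. To our knowledge the problem has remained open there, already for three disjoint arcs in the sphere.

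Our first main result (Theorems \ref{thm:unique} and \ref{thm:exist}) solves it in general: \emph{every isotopy class of systems contains exactly one non-spiraling piecewise geodesic system}. Here \emph{non-spiraling} means that the argument of a local coordinate stays bounded along each end of each arc. Some such condition is needed, since piecewise geodesic Jordan curves can form logarithmic spirals \cite{MRW}. For arcs with distinct endpoints it holds automatically. Uniqueness is proved in Section \ref{sec:unique} and existence in Section \ref{sec:exist}.

In Section \ref{sec:chords} we deduce by doubling that the theorem of Peltola and Wang holds in every compact bordered Riemann surface, in particular in finitely connected plane domains (Theorem \ref{thm:chords}).

Section \ref{sec:BE} concerns $n$ disjoint arcs in the sphere. The definition in \cite{BE} differs from the one above in that the endpoints of $\g_k$ are not removed from $D_k$; such configurations are called \emph{canonical}. For $n=2$ this makes no difference. Our second main result (Theorem \ref{thm:BE}) is that for every $n\ge3$ \emph{an isotopy class contains at most one canonical configuration, but may contain none}. Thus the theorem of Bonk and Eremenko extends to any number of arcs if the endpoints are punctured, and only its uniqueness part extends if they are not.

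\subsection{Comments and discussions}

Our starting point is the uniqueness proof in \cite[Sec.\,3]{BJRW}. There each lift of an edge to the universal cover is the zero set of a potential, which is continued over the whole cover by counting the lifts that are crossed, and two solutions are compared through a bounded subharmonic function on $\Sigma$. We take both ideas from that paper.

When $D_k$ is multiply connected, an edge does not see its own other lifts. We therefore count only the crossings at which the edge changes. We also regard all the potentials together as one map into a metric space $K$, and compare two solutions by their distance in $K$. This formulation yields existence as well, which matters because the known existence proofs rely on simple connectivity. In particular, we know of no functional that could replace the Loewner energy used in \cite{BJRW}. For closed curves our condition is also different from the one produced by grafting \cite{SW}, which involves only the two regions adjacent to a lift.

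The space $K$ is modeled on Isbell's injective hull \cite{Is} and on Sageev's construction from a family of walls \cite{Sa}. Subharmonicity of the distance between harmonic maps is classical for nonpositively curved targets, see \cite{GS}, although our maps are not defined by minimizing an energy. The penalization in Section \ref{sec:dirichlet} resembles the one used for segregation problems \cite{CL}, and the scheme of solving Dirichlet problems and bounding their distance to a reference map is familiar from \cite{BH}. No results from these five papers are used.

\section{Preliminaries}

\subsection{Systems and their lifts}

A closed edge is essential if it is homotopic neither to a point nor to a puncture. An arc is essential if it is not homotopic into a puncture. Distinct edges may be homotopic to each other. Isotopies are isotopies of $X$ that fix $V$.

Let $\Pi\colon\D\to\Sigma$ be the universal covering, with deck group $\Gamma$. A component of $\Pi^{-1}(\g_k)$ is a \emph{lift} with \emph{label} $k$. The lifts form a locally finite family of disjoint crosscuts of $\D$. Lifting an isotopy identifies the lifts of two isotopic systems, preserving labels, endpoints, relative positions and the action of $\Gamma$. We use the following standard facts.

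\begin{enumerate}[label=(G\arabic*)]
\item Distinct lifts with the same label have distinct pairs of endpoints. The lifts of a non-spiraling system lie at uniformly bounded hyperbolic distance from the geodesics with the same endpoints. In particular, their Euclidean diameters tend to $0$.
\item Almost every point of $\partial\D$ is separated from $0$ by infinitely many lifts of each label. This follows from the ergodicity of the geodesic flow \cite{Ho}.
\item Two systems are isotopic if their lifts correspond equivariantly, with the same labels, endpoints and relative positions. This is the fact that homotopic systems are isotopic \cite{Ep}, \cite[Sec.\,1.2]{FM}.
\item For two isotopic non-spiraling systems there is $N$ such that each $z\in\D$ has different positions (left, right, or on the lift) with respect to at most $N$ pairs of corresponding lifts.
\end{enumerate}

To see (G4), note that $z$ is at bounded distance from the geodesic of any such pair. This suffices when $\Pi(z)$ stays in a compact set. Deep in a horoball, taken to be $\{\operatorname{Im}z>y\}$, only the lifts ending at $\infty$ are relevant. They form finitely many orbits under a translation, and each lies there in a vertical strip.

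We also use Beurling's estimate \cite[Ch.\,III]{GM}: if $0\le u\le1$ is subharmonic in $B(w,r)$ and vanishes on a connected set joining $w$ to $\partial B(w,r)$, then $u(z)\le C(|z-w|/r)^{1/2}$ with an absolute constant $C$. Brownian motion in $\D$ is taken with respect to the hyperbolic metric. Its projection to $\Sigma$ is recurrent.

\subsection{Walls and potentials}\label{sec:walls}

A \emph{tile} is a component of the complement of all lifts, and the lifts in its boundary are its \emph{sides}. A \emph{block} of label $k$ is a component of the complement of the lifts with labels other than $k$. Blocks are simply connected, so a block of label $k$ containing a lift is a universal cover of $D_k$.

A \emph{wall} $\al$ is a lift $Z_\al$ together with a choice $P_\al$ of one of the two components of $\D\sm Z_\al$. The opposite choice is denoted by $\bar\al$. Let $U_\al$ be the block containing $Z_\al$, and let $A$ be the set of walls. We write
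\[
\be<\al\quad\text{if }P_\be\subset P_\al\text{ and the labels of $\al$ and $\be$ differ.}
\]
Then $\be<\al$ if and only if $\bar\al<\bar\be$. A \emph{chain} is a sequence $\be_0>\be_1>\dots>\be_m$. The set $A$, with these relations and the action of $\Gamma$, depends only on the isotopy class.

For the sake of Section \ref{sec:BE}, the lemmas of this section and the next are proved so that they remain valid for more general walls. There $Z_\al$ may be a nonempty union of lifts in one block $U_\al$, the open sets $P_\al$ and $P_{\bar\al}$ partition $\D\sm Z_\al$ and alternate across each of these lifts, and every lift belongs to exactly one set $Z_\al=Z_{\bar\al}$.

Let $p_\al(z)$ be the probability that Brownian motion from $z$ reaches $Z_\al$ without leaving $U_\al$; it is $0$ if $z\notin U_\al$. The \emph{potential} of $\al$ is
\[
H_\al=1-p_\al\ \text{ on }P_\al\cup Z_\al,\qquad H_\al=-(1-p_\al)\ \text{ on }P_{\bar\al}.
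\]
Thus $H_{\bar\al}=-H_\al$, the zero set of $H_\al$ is $Z_\al$, and $\{|H_\al|<1\}=U_\al$. If $\g$ is piecewise geodesic, then \emph{$H_\al$ is harmonic in $U_\al$}, being the imaginary part of a conformal map onto the strip $\{|\operatorname{Im}w|<1\}$.

\begin{lem}\label{lem:H}
The potentials of any system have the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The family $(H_\al)$ is locally equicontinuous.
\item At every point, $h=(H_\al)$ satisfies
\begin{equation}\label{eq:N}
h_\al=1\quad\text{or}\quad h_\be=-1\quad\text{or}\quad h_\al\ge h_\be+1\qquad\text{whenever }\be<\al.
\end{equation}
\item If $H_\al=1$ on a lift $\ell\subset\partial U_\al$, then $\ell\subset Z_\be$ for some $\be<\al$.
\item For a compact set $B\subset\D$ and $\eta>0$, only finitely many $\al$ satisfy $\max_Bp_\al\ge\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) In a disc that meets lifts of at most one label, one of the functions $p_\al$ and $1-p_\al$ is harmonic off its zero set, and each of its zeros is joined to the boundary of the disc within the zero set. Beurling's estimate and the gradient estimate for harmonic functions give a modulus of continuity independent of $\al$.

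(b) The connected set $U_\al$ misses $Z_\be$ and is not contained in $P_\al$, so it misses $P_\be$. Hence $H_\be>0$ implies $H_\al=1$. Symmetrically, $H_\al<0$ implies $H_\be=-1$. Finally, the events defining $p_\al$ and $p_\be$ are disjoint, since the labels differ. So if $H_\al\ge0\ge H_\be$, then $H_\al-H_\be=2-p_\al-p_\be\ge1$.

(c) Choose $\be$ with $\ell\subset Z_\be$ and $U_\al\subset P_{\bar\be}$. The set $P_\be\cup U_\be$ is connected, misses $Z_\al$, and contains $\ell\subset P_\al$. It therefore lies in $P_\al$.

(d) By recurrence there is a compact set $B'$ such that, with probability greater than $1-\eta$, Brownian motion from any point of $B$ stays in $B'$ until it has hit lifts of labels $1$ and $2$. If $\max_Bp_\al\ge\eta$, then $Z_\al$ meets $B'$.
\end{proof}

\subsection{The target space}

Put $[t]=\max(-1,\min(1,t))$, and apply this to vectors coordinatewise. Define
\begin{align*}
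\cC&=\{x\in\R^A:\ x_{\bar\al}=-x_\al,\ \text{ and } x_\al\ge x_\be+1\text{ whenever }\be<\al\},\\
K&=\{x\in\cC:\ x_\al=1+\textstyle\sup_{\be<\al}x_\be\ \text{ whenever }x_\al>1\},
\end{align*}
and $d(x,y)=\sup_\al(x_\al-y_\al)=\sup_\al|x_\al-y_\al|\in[0,\infty]$. The set $\cC$ is convex. Both sets are complete for $d$.

For $h\in[-1,1]^A$ satisfying $h_{\bar\al}=-h_\al$ and \eqref{eq:N}, set
\begin{equation}\label{eq:hat}
\widehat h_\al=\sup\{m+h_{\be_m}:\ \al=\be_0>\dots>\be_m,\ m\ge0,\ h_{\be_m}>0\}\qquad\text{if }h_\al>0.
\end{equation}
Put $\widehat h_\al=-\widehat h_{\bar\al}$ if $h_\al<0$, and $\widehat h_\al=0$ if $h_\al=0$.

\begin{lem}\label{lem:hat}
If all $\widehat h_\al$ are finite, then $\widehat h\in K$ and $[\widehat h]=h$. For $x\in\cC$, the point $R(x):=\widehat{[x]}\in K$ is well defined, and $R(x)_\al$ lies between $0$ and $x_\al$. If $x\in K$, then $R(x)=x$.
\end{lem}

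\begin{proof}
By \eqref{eq:N}, $h_\be>0$ implies $h_\al=1$ for all $\al>\be$. Hence only $m=0$ occurs in \eqref{eq:hat} when $0<h_\al<1$, and $[\widehat h]=h$.

Let $\be<\al$. If $h_\be>0$, prefixing $\al$ to chains gives $\widehat h_\al\ge\widehat h_\be+1$. The case $h_\al<0$ is symmetric. Otherwise $\widehat h_\al-\widehat h_\be\ge h_\al-h_\be\ge1$. If $\widehat h_\al>1$, only chains with $m\ge1$ matter, and removing their first term shows that $\widehat h_\al=1+\sup_{\be<\al}\widehat h_\be$.

For $x\in\cC$ the vector $[x]$ satisfies \eqref{eq:N}, and $x_\al\ge m+x_{\be_m}$ along every chain. The last claim follows by induction on $\lceil x_\al\rceil$.
\end{proof}

Given $x,y\in K$, call $\al$ \emph{active} if $x_\al>y_\al$ and
\[
(x_\al\le1\ \text{ or }\ y_\al\le0)\qquad\text{and}\qquad(y_\al\ge-1\ \text{ or }\ x_\al\ge0).
\]
An active wall satisfies
\begin{equation}\label{eq:active}
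x_\al\ge-1+\min(1,x_\al-y_\al),\qquad y_\al\le1-\min(1,x_\al-y_\al).
\end{equation}

\begin{lem}\label{lem:active}
If $x\neq y$ lie in $K$, then $d(x,y)$ is the supremum of $x_\al-y_\al$ over the active walls. Consequently,
\begin{equation}\label{eq:clamp}
\min(d(x,y),1)\le\sup_\al\big|[x_\al]-[y_\al]\big|,
\end{equation}
and $R\colon\cC\to K$ is $1$-Lipschitz.
\end{lem}

\begin{proof}
Suppose that $x_\al>y_\al$ and $\al$ is not active. By the symmetry $(x,y,\al)\mapsto(y,x,\bar\al)$, we may assume $x_\al>1$ and $y_\al>0$. Choose $\be<\al$ with $x_\be$ positive and arbitrarily close to $x_\al-1$. Since $y_\be\le y_\al-1$, the difference of coordinates drops by an arbitrarily small amount at most. After at most $x_\al$ such steps we reach an active wall.

For an active wall, either $x_\al$ and $y_\al$ both lie in $[-1,1]$, or $[x_\al]-[y_\al]\ge1$. This gives \eqref{eq:clamp}. Now let $x,y\in\cC$, and let $\al$ be active for $R(x),R(y)$. Then $R(x)_\al>-1$ and $R(y)_\al<1$, so $R(x)_\al\le x_\al$ and $R(y)_\al\ge y_\al$.
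\end{proof}

To a system we associate the map $S(z)=\widehat{H(z)}$. It is \emph{equivariant}, meaning that $S_{g\al}(gz)=S_\al(z)$ for $g\in\Gamma$. For a Jordan curve, $S_\al$ is the potential used in \cite{BJRW}.

Call two maps $S,S'\colon\D\to K$ \emph{comparable} if $d(S,S')$ is bounded and, for every $z\in\D$ and $\eta>0$, only finitely many $\al$ satisfy both $S_\al(z)\ge-1+\eta$ and $S'_\al(z)\le1-\eta$.

\begin{lem}\label{lem:S}
For any system, the suprema defining $S$ are attained, and $S\colon\D\to K$ is continuous. The maps of two isotopic non-spiraling systems are comparable.
\end{lem}

\begin{proof}
For every term $\be_i$ of a chain in \eqref{eq:hat}, the set $Z_{\be_i}$ meets a fixed path from $P_{\bar\al}$ to $z$. So there are finitely many chains. Continuity follows from Lemma \ref{lem:H}(a) and \eqref{eq:clamp}.

By (G4), the signs of $H_\al(z)$ and $H'_\al(z)$ differ for at most $N$ pairs $\al,\bar\al$. Removing at most $N$ terms from the end of a chain that competes for $S_\al(z)$ leaves either nothing or a chain that competes for $S'_\al(z)$. Hence the positive parts of $S_\al$ and $S_\al'$ differ by at most $N+1$, and $d(S,S')\le2N+2$. The finiteness condition follows from (G4) and Lemma \ref{lem:H}(d).
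\end{proof}

\section{Uniqueness of piecewise geodesic systems}\label{sec:unique}

This section is devoted to the following statement.

\begin{thm}\label{thm:unique}
Two isotopic non-spiraling piecewise geodesic systems coincide.
\end{thm}

The geodesic condition says that $S_\al$ is harmonic where $|S_\al|<1$. Beyond this range $S_\al$ has creases, but they all bend away from zero. By Lemma \ref{lem:active}, the distance between two solutions can be measured by walls for which the creases have the favorable sign. The distance is therefore subharmonic, hence constant, and it remains to exclude a positive constant.

\begin{df}
A continuous map $S$ from an open subset of $\D$ to $(K,d)$ is \emph{harmonic} if $\max(S_\al,-1)$ is subharmonic for every $\al$.
\end{df}

By antisymmetry, $\min(S_\al,1)$ is then superharmonic. Also $|S_\al|$ is subharmonic.

\begin{lem}\label{lem:harm}
Let $S\colon\D\to K$ be continuous and put $H=[S]$, so that $S=\widehat H$. Assume that the suprema in \eqref{eq:hat} are attained, and that
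\begin{enumerate}[label=\textup{(\roman*)}]
\item each $H_\al$ is harmonic on $\{|H_\al|<1\}$;
\item if $H_\al(z)=1$, then either $H_\al=1$ near $z$, or $H_\be(z)=0$ for some $\be<\al$.
\end{enumerate}
Then $S$ is harmonic. In particular, the map of a piecewise geodesic system is harmonic.
\end{lem}

\begin{proof}
At a point $z$ with $S_\al(z)>-1$, it suffices to find a harmonic function that touches $S_\al$ from below. This is clear if $S_\al(z)<1$. Otherwise write $S_\al(z)=m+H_{\be_m}(z)$ for an optimal chain, and recall that $S_\al\ge m+S_{\be_m}$ everywhere. If $H_{\be_m}(z)<1$, use $m+S_{\be_m}$. If $H_{\be_m}(z)=1$, then by (ii) we may use either the constant $m+1$, or $m+1+S_\be$ with $\be<\be_m$ and $H_\be(z)=0$. For a system, (ii) is Lemma \ref{lem:H}(c).
\end{proof}

\begin{lem}\label{lem:sub}
If $S$ and $S'$ are harmonic and $\rho=d(S,S')$ is finite, then $\rho$ is subharmonic.
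\end{lem}

\begin{proof}
The function $\rho$ is continuous and nonnegative. Let $\rho(z)=r>0$, and consider the active walls at $z$ with $S_\al(z)-S'_\al(z)>r/2$. By \eqref{eq:active} and the continuity of $S$ and $S'$, there is a disc about $z$ on which all these walls satisfy $S_\al>-1$ and $S'_\al<1$. On this disc $S_\al-S'_\al$ is subharmonic and at most $\rho$. So the means of $\rho$ over small circles about $z$ are at least $S_\al(z)-S'_\al(z)$. Taking the supremum and using Lemma \ref{lem:active} gives the sub-mean value inequality.
\end{proof}

For the case of equality, let $S$ come from a system whose potentials $H_\al$ are harmonic in $U_\al$. Let $S'\colon\D\to K$ be an equivariant harmonic map comparable to $S$. Then $d(S,S')$ descends to a bounded subharmonic function on $\Sigma$, so it equals a constant $r$. Call $\al$ \emph{extremal} if at some point $z$ we have
\[
S_\al(z)-S'_\al(z)=r,\qquad -1<S_\al(z)\le1,\qquad S'_\al(z)<1.
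\]

\begin{lem}\label{lem:equality}
Suppose that $r>0$. Then an extremal wall exists. Moreover, let $\al$ be extremal, let $\ell\subset\partial U_\al$ be a lift on which $H_\al=1$, and let $\be<\al$ satisfy $\ell\subset Z_\be$. Then $\be$ is extremal, and all sides of the tile $T\subset U_\al$ adjacent to $\ell$ lie in $Z_\al\cup Z_\be$.
\end{lem}

\begin{proof}
Fix $z$. By Lemma \ref{lem:active}, \eqref{eq:active} and comparability, the value $r$ is attained at $z$ by a wall with $S_\al(z)>-1$ and $S'_\al(z)<1$. If $S_\al(z)>1$, replace $\al$ by a smaller wall whose $S$-coordinate is $S_\al(z)-1$. The $S'$-coordinate drops by at least $1$, so the difference remains $r$. Repeating this, we reach an extremal wall.

Now let $\al$ be extremal at $z$, and let $W$ be the component of $\{S_\al>-1\}\cap\{S'_\al<1\}$ containing $z$. The maximum principle gives $S_\al-S'_\al=r$ on $W$. Hence $S_\al$ is harmonic on $W$, and takes only the values $-1$ and $1+r$ on $\partial W\cap\D$.

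The set $W$ meets $U_\al$. Otherwise $S_\al\ge1$ on $W$ with equality at $z$, so $S_\al=1$ on $W$; then $\partial W\cap\D$ is empty and $W=\D$, which is absurd. Since $U_\al\cup\ell$ is connected and $-1<S_\al\le1$ on it, it is contained in $W$.

The function $S_\al-S_\be-1$ is thus harmonic near $\ell$. It is nonnegative and vanishes on $\ell$, so it vanishes near $\ell$. By analytic continuation it vanishes on $T\subset U_\al\cap U_\be$. As $S'_\be\le S'_\al-1$, the wall $\be$ is extremal at the points of $T$.

Finally, $H_\al=H_\be+1$ on every side of $T$. On a side whose label differs from that of $\al$ we have $|H_\al|=1$, which forces $H_\be=0$. On the other sides $|H_\be|=1$, which forces $H_\al=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
The maps $S,S'$ of the two systems are comparable and harmonic by Lemmas \ref{lem:S} and \ref{lem:harm}. Suppose that $r>0$ and let $\al$ be extremal. By (G2), $P_\al$ contains lifts of every label, so there is a lift $\ell\subset\partial U_\al$ with $H_\al=1$. Lemma \ref{lem:equality} gives an extremal $\be<\al$ such that $Z_\al$ and $Z_\be$ are the only sides of a tile. By (G2) again, $Z_\al$ and $Z_\be$ have the same endpoints.

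Iterating, we obtain infinitely many lifts with the same endpoints, contrary to (G1). Hence $S=S'$, and the zero sets of the coordinates agree.
\end{proof}

\section{Existence of piecewise geodesic systems}\label{sec:exist}

We now turn to the other half of the first main result.

\begin{thm}\label{thm:exist}
Every isotopy class of systems contains a non-spiraling piecewise geodesic system.
\end{thm}

We will construct a harmonic map and read off the edges as the zero sets of its coordinates. Fix a smooth system $\g^0$ in the class that meets a coordinate disc about each point of $V$ only in radii. Denote its data by $Z^0_\al,P^0_\al,p^0_\al,S^0$. Let $\omega_\al(z)$ be the harmonic measure in $\D$ of the arc $\partial P_\al^0\cap\partial\D$.

\begin{prop}\label{prop:map}
There are an equivariant harmonic map $\Phi\colon\D\to K$ and constants $M,C$ such that $d(\Phi,S^0)\le M$ and $1+[\Phi_\al]\le C\omega_\al$ for all $\al$.
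\end{prop}

The map $\Phi$ will be a limit of solutions of Dirichlet problems on compact subsurfaces. The main point is a bound for these solutions that does not depend on the subsurface.

\subsection{Compactness}

For a $\Gamma$-invariant open set $\Omega\subset\D$, let $\cF(\Omega,M)$ be the class of equivariant maps $S\colon\overline\Omega\cap\D\to\cC$ with continuous coordinates such that
\[
\max(S_\al,-1)\text{ is subharmonic in }\Omega,\qquad d(S,S^0)\le M,\qquad S=S^0\text{ on }\partial\Omega\cap\D.
\]

\begin{lem}\label{lem:compact}
There is $C=C(M)$ such that every $S\in\cF(\Omega,M)$ satisfies
\begin{equation}\label{eq:decay}
1+[S_\al]\le C\omega_\al\qquad\text{for all }\al.
\end{equation}
If $S^j\in\cF(\Omega_j,M)$ and the sets $\Omega_j$ increase to $\Omega$, then a subsequence of $R(S^j)$ converges locally uniformly to a continuous map $\Omega\to(K,d)$.
\end{lem}

\begin{proof}
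By (G1), $\omega_\al\ge c>0$ on $P^0_\al\cup Z^0_\al$, so \eqref{eq:decay} holds there. It also follows that $p^0_\al\le\omega_\al/c$.

On $P^0_{\bar\al}\cap\Omega$ consider the subharmonic function $u=(1+S_\al)^+\le1+M$. It equals $p^0_\al$ on $\partial\Omega\cap P^0_{\bar\al}$. By (G2), almost every point of $\partial P^0_{\bar\al}\cap\partial\D$ has a neighborhood on which $S^0_\al\le-M-1$, and there $u=0$. The maximum principle gives $u\le(1+M)\omega_\al/c$, proving \eqref{eq:decay}.

Next let $B\Subset\Omega$ be a disc of radius $s$. If $[S_\al]$ is not constant on $B$, then $|S_\al|\le M'$ on $B$, where $M'$ depends only on $M$ and the diameter of $S^0(B)$. Let $z,z'$ lie in the concentric disc of half the radius, and suppose $[S_\al(z')]<t<[S_\al(z)]$. Since $\min(S_\al,1)$ is superharmonic, the component of $\{S_\al<t\}\cap B$ containing $z'$ reaches $\partial B$. Beurling's estimate for the subharmonic function $(S_\al-t)^+$ therefore gives
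\begin{equation}\label{eq:holder}
\big|[S_\al(z)]-[S_\al(z')]\big|\le C'(M'+1)(|z-z'|/s)^{1/2}.
\end{equation}

Hence, along a subsequence, each $[S^j_\al]$ converges locally uniformly. On a compact set, $\min(\omega_\al,\omega_{\bar\al})$ is smaller than any given positive number for all but finitely many $\al$. By \eqref{eq:decay} the convergence is thus uniform in $\al$, and we conclude with \eqref{eq:clamp}.
\end{proof}

Since points are removable for bounded subharmonic functions, the proof of \eqref{eq:holder} also works in a punctured disc. In particular, a bounded harmonic map on a punctured disc extends to a harmonic map on the disc.

\subsection{The Dirichlet problem}\label{sec:dirichlet}

Let $Y_\delta$ be obtained from $X$ by removing the open coordinate discs of small radius $\delta$ about the points of $V$. If $V$ is empty, remove such a disc about one auxiliary point. Put $\Omega_\delta=\Pi^{-1}(\operatorname{int}Y_\delta)$.

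\begin{lem}\label{lem:dirichlet}
For some $M_\delta$ there is a harmonic map $\Phi^\delta\in\cF(\Omega_\delta,M_\delta)$ such that $d(\Phi^\delta,S^0)$ tends to $0$ at $\partial Y_\delta$.
\end{lem}

\begin{proof}
Let $B_t$ be Brownian motion with generator the hyperbolic Laplacian $\Delta$, and let $\tau$ be its exit time from $\Omega_\delta$. As $Y_\delta$ is compact with nonempty boundary, the number of successive exits from balls of a fixed radius before time $\tau$ has exponential tails, uniformly in the starting point $z$. The same is then true of $\sup_{t\le\tau}d(S^0(B_t),S^0(z))$. Put
\[
f_o(z)=\E_z\,d(S^0(B_\tau),o)\quad\text{for }o\in S^0(\D),\qquad w(z)=f_{S^0(z)}(z).
\]
The invariant function $w$ is bounded, say by $M_\delta$, and tends to $0$ at $\partial Y_\delta$.

Let $\mathcal M$ be the set of equivariant Borel maps $\Phi\colon\overline{\Omega_\delta}\cap\D\to K$ with $d(\Phi,o)\le f_o$ for all $o\in S^0(\D)$. Such maps satisfy $d(\Phi,S^0)\le w$. The set $\mathcal M$ is complete in the uniform metric, and it contains $z\mapsto R(\E_zS^0(B_\tau))$.

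Let $\sigma$ be an independent exponential time of mean $\ve$, and set $G\Phi(z)=\E_z\Phi(B_{\sigma\wedge\tau})$. By convexity, $G\Phi$ takes values in $\cC$. By the Markov property, $d(G\Phi,o)\le f_o$. Since $R$ is $1$-Lipschitz and fixes $K$, the map $\Phi\mapsto R\circ G\Phi$ sends $\mathcal M$ to itself. It is a contraction, with factor $\sup_z\mathbb P_z(\sigma<\tau)<1$.

Let $\Phi^\ve$ be its fixed point and $S^\ve=G\Phi^\ve$. The coordinates of $S^\ve$ are continuous, and
\[
\ve\Delta S^\ve_\al=S^\ve_\al-\Phi^\ve_\al,\qquad\Phi^\ve=R(S^\ve).
\]
The right-hand side of the first equation vanishes where $|S^\ve_\al|\le1$ and is nonnegative where $S^\ve_\al>1$. Thus $S^\ve\in\cF(\Omega_\delta,M_\delta)$. By Lemma \ref{lem:compact}, $\Phi^\ve$ converges along a sequence $\ve\to0$ to a continuous map $\Phi^\delta$ with $d(\Phi^\delta,S^0)\le w$.

To see that $\Phi^\delta$ is harmonic, note that the subharmonic functions $u^\ve=\max(S^\ve_\al,-1)$ are locally uniformly bounded. Their Laplacians therefore have locally bounded mass. The difference $u^\ve-\max(\Phi^\ve_\al,-1)$ equals $\ve\Delta u^\ve$ on $\{S^\ve_\al>1\}$ and vanishes elsewhere, so it tends to $0$ in $L^1_{\rm loc}$. Hence the continuous function $\max(\Phi^\delta_\al,-1)$ is an $L^1_{\rm loc}$ limit of subharmonic functions.
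\end{proof}

\subsection{A uniform bound}

Write $\Phi=\Phi^\delta$ and $\rho=d(\Phi,S^0)$. We view $\rho$ as a function on $X$, extended by $0$ outside $Y_\delta$. All constants in this subsection are independent of $\delta$.

We show that $\rho$ is close to its maximum along a path joining a point to two of its translates, and then that $\rho$ cannot be large on such a path. Both steps use the fact that $K$ is tree-like, in the following sense.

\begin{lem}\label{lem:thin}
For all $x,y\in K$ and $\al\in A$, we have $d(x,y)\le|x_\al|+|y_\al|+4$.
\end{lem}

\begin{proof}
Say that $\be$ \emph{contains} $\al$ if $Z^0_\al\subset P^0_\be$. Let $q(\be)$ be the largest number of terms of a chain that starts at $\be$ and consists of walls containing $\al$. Put $q(\be)=0$ if $\be$ does not contain $\al$. We first claim that
\begin{equation}\label{eq:upper}
x_\be\le q(\be)+|x_\al|+1.
\end{equation}
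Since $x=R(x)$, it suffices to bound $m+[x_{\be_m}]$ for a chain $\be=\be_0>\dots>\be_m$ with $x_{\be_m}>0$. The terms containing $\al$ are the first $i$ terms, for some $i\le q(\be)$. If $i\ge m$ we are done. Otherwise $P^0_{\be_i}\subset P^0_{\al'}$ for some $\al'\in\{\al,\bar\al\}$. One of $\be_i,\be_{i+1}$ has a label different from that of $\al$, so $x_{\al'}\ge m-i+x_{\be_m}$. This proves \eqref{eq:upper}.

Now let $\be$ contain $\al$. If $q(\be)\ge2$, then one of the last two terms of a longest chain is greater than $\al$ or $\bar\al$, whence $x_\be\ge q(\be)-1-|x_\al|$. If $q(\be)=1$, then \eqref{eq:upper} for $\bar\be$ gives $x_\be\ge-1-|x_\al|$. In both cases $|x_\be-q(\be)|\le|x_\al|+2$, and the same holds for $y$. Every wall other than $\al,\bar\al$ either contains $\al$ or is opposite to one that does, so the lemma follows.
\end{proof}

\begin{lem}\label{lem:quasi}
Fix a smooth conformal metric on $X$. There is a continuous function $u$ on $X$ with $|u-\rho|\le C$ and $\Delta u\ge-C$ in the sense of distributions.
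\end{lem}

\begin{proof}
Cover $X$ by the coordinate discs about the points of $V$ and finitely many discs relatively compact in $\Sigma$. For each of these discs $O$, we first find a continuous subharmonic function $u_O$ on $O\cap\operatorname{int}Y_\delta$ with $|u_O-\rho|\le C_1$. Let $\widetilde O$ be a component of $\Pi^{-1}(O)$.

If $O\Subset\Sigma$, fix any wall $\al$ and take $u_O=|\Phi_\al|$ on $\widetilde O$. Since $S^0_\al$ is bounded on $\widetilde O$, Lemma \ref{lem:thin} gives the required estimate.

Suppose that $O$ is centered at $v\in V$. Let $\theta$ be the argument of the coordinate, lifted to $\widetilde O$, and let $g\in\Gamma$ preserve $\widetilde O$ with $\theta\circ g=\theta+2\pi$. Let $m$ be the number of times the label changes as one goes once around $v$ through the radii of $\g^0$.

If $m=0$, then $\widetilde O\subset U^0_\al$ for some wall $\al$. Take $u_O=\sup_{j\in\Z}|\Phi_{g^j\al}|$. This function is $g$-invariant, continuous and subharmonic. As $|S^0_{g^j\al}|<1$ on $\widetilde O$, Lemma \ref{lem:thin} applies again.

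If $m>0$, choose one radius from each maximal run of consecutive radii with the same label. Their lifts to $\widetilde O$ give walls $\al_j$, $j\in\Z$, with $P^0_{\al_j}\cap\widetilde O=\{\theta>\theta_j\}$, $\al_j<\al_{j+1}$ and $g\al_j=\al_{j-m}$. A longest chain from $\al_j$ towards a point of $\widetilde O$ has one term for each run that is crossed. Hence
\begin{equation}\label{eq:cusp}
S^0_{\al_j}=j+\frac{m\theta}{2\pi}+O(1)\qquad\text{on }\widetilde O.
\end{equation}
The functions $w_j=\Phi_{\al_j}-j-m\theta/2\pi$ are equicontinuous and nondecreasing in $j$, and $w_j\circ g=w_{j+m}$. Take
\[
u_O=\sup_j|w_j|=\max\Big(\lim_{j\to\infty}w_j,\ \lim_{j\to-\infty}(-w_j)\Big).
\]
Locally $\Phi_{\al_j}>0$ for large $j$ and $\Phi_{\al_j}<0$ for large $-j$, so both limits are subharmonic. By \eqref{eq:cusp}, $u_O\le\rho+C_1$. Lemma \ref{lem:thin}, applied with $j$ closest to $-m\theta/2\pi$, gives $\rho\le u_O+C_1$.

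Now choose smooth functions $\chi_O\le0$ on $X$ that equal $-3C_1$ near $\partial O$, in such a way that every point of $X$ lies in some $O$ where $\chi_O$ vanishes at that point. Put
\[
u(z)=\max\Big(2C_1,\ \max_{O\ni z}\,(u_O+\chi_O)(z)\Big)\quad\text{on }\operatorname{int}Y_\delta,\qquad u=2C_1\quad\text{elsewhere}.
\]
The term $u_O+\chi_O$ is never the largest near $\partial O$, and $u=2C_1$ near $\partial Y_\delta$. So $u$ is locally a maximum of finitely many continuous functions whose Laplacians are bounded below by a fixed constant. Also $|u-\rho|\le2C_1$.
\end{proof}

Fix hyperbolic elements $g_1,g_2\in\Gamma$ with no common fixed point, and a small closed disc $B\subset\D$ on which $g_1'$ and $g_2'$ avoid $(-\infty,0]$. For $z\in B$ let $Q_z$ be the union of the Euclidean segments $[z,g_1z]$ and $[z,g_2z]$.

\begin{lem}\label{lem:escape}
There is a constant $L$ such that $\min_{Q_z}\rho\le L$ for all $z\in B$.
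\end{lem}

\begin{proof}
Let $E$ be a compact set containing all $Q_z$. Fix a wall $\al_0$ and a constant $C_0$ that bounds both $|S^0_{\al_0}|$ on $E$ and the diameter of $S^0(E)$.

There is $\eta>0$ such that every subset of $\overline\D$ of diameter at most $\eta$ is moved off itself by $g_1^{-1}$ or $g_2^{-1}$. By (G1) there is $q$ such that $\operatorname{diam}P^0_{\al_{q-1}}\le\eta$ for every chain $\al_0>\dots>\al_{q-1}$, and likewise for chains starting at $\bar\al_0$. Put $L=q+2C_0+10$, and suppose that $\rho>L$ on $Q_z$. In particular $Q_z\subset\Omega_\delta$.

By Lemma \ref{lem:thin}, after possibly replacing $\al_0$ by $\bar\al_0$, we have $\Phi_{\al_0}(z)\ge\rho(z)-C_0-4$. By the definition of $K$, there is a chain $\al_0>\dots>\al_q$ with
\[
\Phi_{\al_q}(z)\ge\rho(z)-C_0-q-5>0.
\]
It follows that $-C_0-q-5\le S^0_{\al_q}(z)\le C_0$, so $|S^0_{\al_q}|\le q+2C_0+5$ on $E$. By Lemma \ref{lem:thin}, $\Phi_{\al_q}$ cannot vanish on $Q_z$. It is therefore positive there.

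On the other hand, choose $g\in\{g_1,g_2\}$ such that $g^{-1}$ moves $P^0_{\al_{q-1}}$ off itself. Then $g^{-1}\al_q<\bar\al_{q-1}$, and so
\[
\Phi_{\al_q}(gz)=\Phi_{g^{-1}\al_q}(z)\le-\Phi_{\al_{q-1}}(z)-1<0.
\]
This is a contradiction, since $gz\in Q_z$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:map}]
Let $u$ be as in Lemma \ref{lem:quasi}. The measure $\Delta u+C\,dA$ is positive and has fixed total mass. The Green function of $X$ is bounded below, and it is bounded in $W^{1,1}$ uniformly in the pole. Green's representation of $u$ thus gives
\[
\int_X\big(\max u-u+|\nabla u|\big)\,dA\le C'.
\]
The maps $z\mapsto(1-s)z+sg_i(z)$, $0\le s\le1$, are injective on the small disc $B$, with derivatives bounded away from $0$. By Fubini's theorem, there is $z\in B$ for which $\max u-u(z)$ and the oscillation of $u$ on $Q_z$ are bounded by a fixed constant. Hence $\max\rho\le\min_{Q_z}\rho+C''$, and Lemma \ref{lem:escape} bounds $\rho$ by a constant $M$ independent of $\delta$.

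Now apply Lemma \ref{lem:compact} to $\Phi^\delta$ as $\delta\to0$. The limit is an equivariant harmonic map satisfying both estimates. If $V$ is empty, it extends across the lifts of the auxiliary point, as noted after that lemma.
\end{proof}

\subsection{From the harmonic map to the edges}

Let $\Phi$ be as in Proposition \ref{prop:map}. Put $h_\al=[\Phi_\al]$ and $Z_\al=\{h_\al=0\}$. The estimate $1+h_\al\le C\omega_\al$, applied to $\al$ and $\bar\al$, shows that $h_\al$ tends to $1$ and $-1$ on the two open arcs of $\partial\D$ bounded by the endpoints of $Z_\al^0$. It also shows that $Z_\al$ lies in
\[
N_\al=\{\min(\omega_\al,\omega_{\bar\al})\ge1/C\},
\]
a neighborhood of fixed width of the geodesic with these endpoints. In particular, the family $(Z_\al)$ is locally finite.

\begin{lem}\label{lem:zero}
The set $Z_\al$ is an analytic crosscut with the same endpoints as $Z_\al^0$.
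\end{lem}

\begin{proof}
One component of $\{\Phi_\al>0\}$ contains $\{\omega_{\bar\al}<1/C\}$. Any other component $W$ lies in $N_\al$.

We claim that $S^0_\al\le M+2$ on $W$. Otherwise some $z\in W$ lies in $P^0_{\be_m}$ for a chain $\al=\be_0>\dots>\be_m$ with $m>M+1$. Then $\Phi_\al>0$ on all of $P^0_{\be_m}$, so $P^0_{\be_m}\subset W\subset N_\al$, which is impossible.

Thus $\Phi_\al$ is a bounded subharmonic function on $W$ that vanishes on $\partial W$ except at two points. This contradicts the maximum principle. So $\{h_\al>0\}$ is connected, and likewise $\{h_\al<0\}$.

Near $Z_\al$ the function $h_\al$ is harmonic and nonconstant. It has no critical point on $Z_\al$. Indeed, at such a point a Jordan curve through two positive sectors would separate two negative sectors. Hence $Z_\al$ is a closed analytic $1$-manifold in $N_\al$ whose complement has two components, each adjacent to one of the two boundary arcs. The claim follows.
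\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
If $\be<\al$, then $\Phi_\al\ge\Phi_\be+1$. So crosscuts $Z_\al$ with different labels are disjoint and have the same relative positions as in $\g^0$. Let $U_\al$ be the component containing $Z_\al$ of the complement of the crosscuts with other labels. It is simply connected.

If $\Phi_\al(z)>1$, then $\Phi_\be(z)>0$ for some $\be<\al$, so $Z_\be$ separates $z$ from $Z_\al$. Hence $|\Phi_\al|\le1$ on $U_\al$. By the strong maximum principle the inequality is strict. Thus $h_\al$ is harmonic in $U_\al$, and $|h_\al|\to1$ at all points of $\partial U_\al$ other than the two endpoints of $Z_\al$.

A Riemann map of $U_\al$ onto $\D$ takes $Z_\al$ to a crosscut. It takes $h_\al$ to the bounded harmonic function with boundary values $\pm1$ almost everywhere on the two arcs determined by this crosscut. The zero set of that function is a geodesic. Hence $Z_\al$ is a hyperbolic geodesic of $U_\al$.

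Suppose that $Z_\al$ and $Z_\be$ have the same label and intersect. Choose the sides so that $P^0_\be\subset P^0_\al$. Then $U_\al=U_\be$, and $h_\al\ge h_\be$ on the boundary of this domain except at finitely many points. By the strong maximum principle $h_\al=h_\be$ in $U_\al$, so $\al=\be$ by (G1). The crosscuts are therefore pairwise disjoint.

They are permuted by $\Gamma$ in the same way as the lifts of $\g^0$, and they approach their endpoints nontangentially. Hence they project to a system $\g$, which is isotopic to $\g^0$ by (G3). Each $U_\al$ is the universal cover of the corresponding $D_k$, so $\g$ is piecewise geodesic.

It remains to consider an end of $\g_k$ at $v\in V$. If only one label occurs at $v$, then $v$ is a puncture of $D_k$, and a geodesic running into a puncture has a limiting direction. Otherwise let $Z_\al$ be a lift of $\g_k$ whose corresponding end lies in $\widetilde O$. The count that gave \eqref{eq:cusp} shows that $S^0_\al=\pm m\theta/2\pi+O(1)$ on $\widetilde O$, with $m>0$. Since $|S^0_\al|\le M$ on $Z_\al$, the argument $\theta$ is bounded along the end.
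\end{proof}

\section{Geodesic multichords in bordered surfaces}\label{sec:chords}

A \emph{multichord} in a compact bordered Riemann surface $Y$ is a finite family of disjoint simple arcs in the interior of $Y$ with distinct endpoints on $\partial Y$. It is \emph{geodesic} if each chord is a hyperbolic geodesic in the component containing it of the complement of the other chords in the interior of $Y$. For the disc, the next result is contained in \cite{PW}.

\begin{thm}\label{thm:chords}
Every isotopy class of multichords in $Y$, relative to the endpoints, contains exactly one geodesic multichord.
\end{thm}

\begin{proof}
The case of one chord in a disc is trivial, so we exclude it. Let $X$ be the double of $Y$, with anticonformal involution $\iota$, and let $V$ be the set of endpoints. Then $X\sm V$ is hyperbolic. The chords, their mirror images, and the components of $\partial Y\sm V$ form a system. It is non-spiraling, since each chord stays on one side of $\partial Y$.

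If the multichord is geodesic, this system is piecewise geodesic, because the edges in $\partial Y$ are fixed by the isometry $\iota$ of their domains $D_k$. Uniqueness now follows from Theorem \ref{thm:unique}.

For existence, let $\g$ be the system given by Theorem \ref{thm:exist} in the doubled class. By uniqueness, $\iota$ permutes its edges. Let $\ell$ be a lift of a component of $\partial Y\sm V$, and let $\ell'$ be the corresponding lift of $\g$. The reflection in $\ell$ is a lift of $\iota$. It preserves $\ell'$ and exchanges its two sides, so its fixed points lie on $\ell'$. Thus $\ell'=\ell$.

It follows that $\g$ contains $\partial Y\sm V$. Its edges in the interior of $Y$ form a geodesic multichord, whose lifts have the prescribed endpoints and relative positions. So this multichord lies in the given class.
\end{proof}

\section{Canonical configurations of three or more arcs}\label{sec:BE}

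Consider a configuration of $n$ disjoint closed arcs $\overline\g_1,\dots,\overline\g_n$ in $\Chat$, and let $V$ be the set of their $2n$ endpoints. The open arcs form a system. Each endpoint of $\g_k$ is a puncture of $D_k$, so a piecewise geodesic system of this kind is non-spiraling. By Theorems \ref{thm:unique} and \ref{thm:exist}, every isotopy class contains exactly one.

Following \cite{BE}, call the configuration \emph{canonical} if each $\overline\g_k$ is a geodesic segment, not necessarily shortest, for the hyperbolic metric of
\[
D_k^\bullet=\Chat\sm\bigcup_{j\ne k}\overline\g_j .
\]
For $n=2$, every class contains a unique canonical configuration \cite{BE}. By reflection symmetry it is also the piecewise geodesic one.

\begin{thm}\label{thm:BE}
Let $n\ge3$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Each isotopy class contains at most one canonical configuration.
\item For a suitable choice of the $2n$ endpoints, infinitely many isotopy classes contain no canonical configuration.
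\end{enumerate}
\end{thm}

For (a) we only need to change the walls. For (b) we construct a harmonic map corresponding to a geodesic that overlaps itself. The comparison argument then leaves no room for an embedded solution.

\subsection{Uniqueness}

Let $U$ be a block of label $k$. The map $\Pi\colon U\to D_k^\bullet$ lifts to a map $\psi$ from $U$ to the universal cover of $D_k^\bullet$, which is a disc. For each lift $\sigma$ of $\overline\g_k$ to this disc, $Z=\psi^{-1}(\sigma)$ is a union of lifts of $\g_k$. In this section a \emph{wall} is such a set $Z$, together with one of the two open sets obtained by coloring the components of $\D\sm Z$ alternately.

These are walls in the general sense of Section \ref{sec:walls}, and they depend only on the isotopy class. So Lemmas \ref{lem:H}--\ref{lem:S} and \ref{lem:harm}--\ref{lem:equality} apply to them, with the space $K$ built from the new walls.

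On $U_\al$ we have $p_\al=\omega_\sigma\circ\psi$, where $\omega_\sigma$ is the harmonic measure of $\sigma$ in the disc. If $\sigma$ is a geodesic segment, then $\omega_\sigma$ is invariant under reflection in the geodesic containing $\sigma$. Since $H_\al=\pm(1-p_\al)$ changes sign across $Z_\al$, the Schwarz reflection principle shows that $H_\al$ is harmonic in $U_\al$. Hence the map $S$ of a canonical configuration is harmonic.

\begin{lem}\label{lem:rigid}
Let $S$ be the map of a canonical configuration of $n\ge3$ arcs. Every equivariant harmonic map $S'\colon\D\to K$ comparable to $S$ is equal to $S$.
\end{lem}

\begin{proof}
The complement of the arcs is connected, so every tile has sides of all $n$ labels. In particular, for each wall $\al$ there is a lift in $\partial U_\al$ on which $H_\al=1$. If $S\ne S'$, Lemma \ref{lem:equality} produces a tile whose sides carry only two labels, a contradiction.
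\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BE}(a)]
Canonical arcs are analytic up to their endpoints, hence non-spiraling. Now apply Lemmas \ref{lem:S} and \ref{lem:rigid}.
\end{proof}

\subsection{Classes without a canonical configuration}

Let $I_1,\dots,I_{n-1}$ be disjoint compact intervals in $\R$. Let $\lambda$ be the simple closed geodesic of $\Chat\sm\bigcup_jI_j$ that separates $I_1$ from the other intervals, and let $L$ be its length. By uniqueness of geodesics, $\lambda$ is symmetric with respect to $\R$.

Use coordinates $(s,y)\in(\R/L\Z)\times(-y_0,y_0)$ on a collar of $\lambda=\{y=0\}$, with $s$ arclength on $\lambda$. Fix $\Lambda>L$ that is not a multiple of $L$. Choose a smooth $f\colon[0,\Lambda]\to(-y_0,y_0)$ with
\[
f(0)=f(\Lambda)=0,\qquad f(s+L)>f(s);
\]
a small multiple of the sum of $s$ and a suitable $L$-periodic function will do. Put
\[
\sigma_t(s)=(s,tf(s)),\qquad 0\le s\le\Lambda,\quad 0\le t\le1.
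\]
For $t>0$ this is a simple arc, and the configurations $\g^t=(I_1,\dots,I_{n-1},\sigma_t)$ are isotopic. The path $\sigma_0$ is a geodesic that runs more than once around $\lambda$. Let $H^t$ and $S^t$ denote the potentials and the map of $\g^t$.

\begin{lem}\label{lem:limit}
Along a sequence $t\to0$, the maps $S^t$ converge locally uniformly to an equivariant harmonic map $S'$. This map is comparable to the map of every non-spiraling configuration isotopic to $\g^1$. The zero sets of its coordinates of label $n$ project into $\lambda$.
\end{lem}

\begin{proof}
We first check that the estimates of Section 2 are uniform in $t$. Arcs with different labels stay a definite distance apart, so Lemma \ref{lem:H}(a) holds uniformly. The moving arc sweeps over each point at most $\Lambda/L+1$ times, so (G4) holds uniformly for the pairs $\g^t,\g^1$.

The homotopy $(s,t)\mapsto\sigma_t(s)$ lifts continuously to $\D$ on the simply connected set of parameters where $\sigma_t(s)\notin V$, including those with $t=0$. Hence only finitely many lifts ever meet a given compact subset of $\D$. As the arcs with labels $1$ and $2$ do not move, Lemma \ref{lem:H}(d) also holds uniformly.

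It follows that along a sequence $H^t_\al\to H'_\al$ locally uniformly, and uniformly in $\al$. By \eqref{eq:clamp}, $S^t$ converges to a continuous map $S'$ with $[S']=H'$. The proof of Lemma \ref{lem:S} shows that the suprema defining $S'$ are attained, and that $S'$ is comparable to the maps in the statement. It remains to verify conditions (i) and (ii) of Lemma \ref{lem:harm}.

For (ii), suppose that $H'_\al(z)=1$ and that $H'_\al$ is not identically $1$ near $z$. Then $\partial U^t_\al$ comes arbitrarily close to $z$ along the sequence. Otherwise $H'_\al$ would be harmonic near $z$, with a maximum at $z$. By Lemma \ref{lem:H}(c), there are $z_t\to z$ and $\be_t<\al$ with $H^t_{\be_t}(z_t)=0$. Only finitely many walls $\be_t$ can occur, so $H'_\be(z)=0$ for some $\be<\al$.

For (i), the function $H'_\al$ is a limit of harmonic functions on $\{0<|H'_\al|<1\}$, so only its zeros need attention. If $\al$ has label $n$, then $U_\al$ and $\psi$ do not depend on $t$. We get $|H'_\al|=1-\omega_\sigma\circ\psi$ on $U_\al$, where $\sigma$ is a lift of $\sigma_0$ to the universal cover of $D_n^\bullet$. This lift is a geodesic segment and $H'_\al$ changes sign across $\psi^{-1}(\sigma)$, so $H'_\al$ is harmonic there by reflection. Its zero set projects into $\lambda$.

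Suppose that $\al$ has label $j<n$. Let $D'_j$ be the component of $\Chat\sm(\lambda\cup\bigcup_{i\ne j}I_i)$ containing $I_j$. The arcs $\sigma_t$ converge to a path covering all of $\lambda$. By Beurling's estimate, Brownian motion that hits $\lambda$ hits $\sigma_t$ nearby, with probability tending to $1$. So, near a lift in $Z_\al$, the function $p^t_\al$ converges to the probability of reaching $Z_\al$ before the projection leaves $D'_j$.

Remove a thin collar of $\lambda$ from $D'_j$. Each complementary component of the resulting domain contains an arc of $\g^t$ with label other than $j$, once $t$ is small. So this domain is $\pi_1$-injective in the domain $D_j^\bullet$ of $\g^t$. The limiting probability is therefore the harmonic measure of a single lift of $I_j$ in the universal cover of $D'_j$. Since $D'_j$ is symmetric with respect to $\R$, this lift is a geodesic segment. Reflection again shows that $H'_\al$ is harmonic across $Z_\al$.
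\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BE}(b)]
Suppose that a canonical configuration $\g$ is isotopic to $\g^1$. By Lemmas \ref{lem:rigid} and \ref{lem:limit}, its map equals $S'$. Hence $\overline\g_n$ is one of the two simple subarcs of $\lambda$ joining the endpoints of $\sigma_0$.

The isotopy makes $\overline\g_n$ homotopic to $\sigma_0$, with fixed ends, in the sphere punctured at the endpoints of $I_1,\dots,I_{n-1}$. But these two paths differ by a nonzero power of $\lambda$, which has infinite order in the fundamental group of that surface. This is a contradiction.

Replacing $\Lambda$ by $\Lambda+L,\Lambda+2L,\dots$ keeps all the endpoints and changes the homotopy class of $\sigma_0$. We thus obtain infinitely many isotopy classes without a canonical configuration.
\end{proof}

\end{document}
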